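\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vbn}{\mathcal{V}}
\newcommand{\vcomp}{C_{c}^{\infty}(\mathcal{V})}
\newcommand{\mcomp}{C_{c}^{\infty}(M)}

\begin{document}

\title[Perturbed biharmonic operators]{Self-adjointness of perturbed biharmonic operators on Riemannian manifolds: the sharp curvature condition}
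\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a geodesically complete Riemannian manifold, we study the essential self-adjointness of $(\nabla^{\dagger}\nabla)^2+V$, where $\nabla^{\dagger}\nabla$ is a Bochner Laplacian. Suppose that $V\geq -q(r)$ and $\Ric\geq -K(r)$, where $r$ is the distance from a point and $K\geq q^{1/2}\geq 1$ are non-decreasing. The first result gives essential self-adjointness when $\int^{\infty}q^{-5/8}K^{-1/4}\,dr=\infty$. The second gives a counterexample for every pair $(q,K)$ for which this integral converges. Thus, for $V\geq 0$, the critical bound is $\Ric\geq -C(1+r)^4$, whereas the known methods stop near quadratic growth. We also construct a complete manifold and a smooth $V\geq 0$ such that $\Delta^m+V$ fails to be essentially self-adjoint for every $m\geq 2$.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}
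\subsection{Motivation of the problem}
Let $\Delta$ be the non-negative Laplacian of a geodesically complete Riemannian manifold $M$, and let $V$ be a real-valued function, smooth for the moment. The basic higher-order relatives of the Schr\"odinger operator are
\begin{equation}\label{E:poly}
\Delta^m+V,\qquad m=2,3,\dots
\end{equation}
Such an expression determines a unitary evolution in $L^2(M)$, with no boundary condition at infinity, precisely when it is essentially self-adjoint on $\mcomp$.

On the classical side, the case $m=2$ corresponds to the Hamiltonian $|\xi|^4+V(x)$ on $T^*M$. Let $r$ be the distance from a fixed point, and let $V\geq -q(r)$ with $q\geq 1$. A particle of energy $E$ has speed at most $4(E+q)^{3/4}$, so it cannot escape in finite time if $\int^{\infty}q^{-3/4}\,dr=\infty$. Curvature plays no part in this argument.

Curvature is also absent from the theory of $\Delta+V$, and from that of the unperturbed powers $\Delta^m$. This leads to the following problem. \emph{Is~\eqref{E:poly} essentially self-adjoint on every complete manifold when $V\geq 0$? If not, how much negative curvature can $\Delta^2+V$ tolerate?} We answer both questions.

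\subsection{A brief look at the existing literature}
Cordes~\cite{Cordes} and Chernoff~\cite{Chernoff} proved that all powers of $\Delta$ are essentially self-adjoint on a complete manifold. For $\Delta+V$ and its covariant versions, completeness together with a condition of the type $\int^{\infty}q^{-1/2}\,dr=\infty$ is sufficient; see~\cite{RB,Oleinik,BMS,Mil21}.

On $\RR^n$, the results of Nguyen~\cite{Nguyen} cover $\Delta^2+V$ with $q=O(r^{4/3})$. On manifolds, the works closest to ours are those of Milatovic~\cite{Mil17} and of Milatovic and Saratchandran~\cite{MS}. The first allows a possibly unbounded lower Ricci bound, in the range where the cut-off functions of Bianchi and Setti~\cite{BS} are available; in that range $K$ grows at most quadratically. The second uses conformally changed metrics, under hypotheses such as lower semibounded Ricci curvature or bounded sectional curvature. The case $m=4$ is studied, again under geometric hypotheses, in~\cite{Sar}. As far as we know, it has remained open whether any such hypothesis is needed.

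\subsection{Two types of conditions on cut-off functions}
Commuting $\Delta$ with a cut-off function $\chi$ produces the term $u\Delta\chi$. Along with a bound on $|d\chi|$, one may ask for either of the following, uniformly along a sequence of cut-off functions:
\begin{enumerate}
\item[(C1)] $|\Delta\chi|\leq C$;
\item[(C2)] $\|u\Delta\chi\|\leq C(\|u\|+\|du\|)$ for all $u\in\mcomp$.
\end{enumerate}
Earlier work relies on pointwise bounds such as (C1). Cut-off functions of this kind exist for quadratic $K$, and for slightly larger $K$ involving logarithms~\cite{BS,IRV}. They need not exist for $K=(1+r)^b$ with $b>2$ (Remark~\ref{R:no-cutoff}). We show that (C2) can be achieved up to $b=4$.

\subsection{A discussion of the first result}
Theorem~\ref{T:1} takes the form of its hypothesis~\eqref{E:minorant} from~\cite{Mil21}, and its proof resembles the elliptic equation method used there for second-order operators. In that method, which builds on~\cite{RB,Oleinik,BMS}, the potential is bounded below only as a quadratic form, at the cost of a fraction $\varepsilon<1$ of the kinetic energy. One first proves local regularity on the maximal domain. The remaining fraction $1-\varepsilon$ then bounds the kinetic energy in terms of $q$. Finally, suitable cut-off functions show that the maximal operator is symmetric.

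Our new ingredient is Lemma~\ref{L:phi}. Instead of regularizing the distance by a linear equation, as in~\cite{SY,BS}, we solve a semilinear equation whose nonlinearity is a tangent. The poles of the tangent keep the solution close to a prescribed function of the distance. The identity $\tan'=1+\tan^2$ gives a form bound for the square of its Laplacian. Curvature enters only through a gradient estimate of Bernstein--Cheng--Yau type.

\subsection{A discussion of the second and third results}
Theorem~\ref{T:2} shows that the integral condition of Theorem~\ref{T:1} is optimal for each pair $(q,K)$. The manifold is a chain of bulbs joined by short necks, as in the familiar dumbbell examples of spectral geometry. The potential has a tall, narrow spike in each neck.

For a second-order operator, forcing a function to vanish at a point separates the two sides of that point. For a fourth-order operator, the first and second derivatives still pass through, as they do for a beam resting on supports. With the right proportions, this transmits a non-zero flux to infinity with finite $L^2$-mass. Theorem~\ref{T:3} uses the same geometry to treat all $m\geq 2$ at once.

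\subsection{Pointers to some recent papers}
Veronelli~\cite{Ver} found complete manifolds on which $\mcomp$ is not dense in $W^{2,2}(M)$. That phenomenon concerns the full Hessian and differs from ours, since $\mcomp$ is always dense in the domain of $\Delta$ on a complete manifold. Recent results on second-order operators for manifolds with boundary and for incomplete manifolds can be found in~\cite{BGS,BLV}.

\subsection{Organization of the paper}
The results are stated in section~\ref{S:res}. Sections~\ref{S:lemmas} and~\ref{S:T1} contain the proof of Theorem~\ref{T:1}. Theorems~\ref{T:2} and~\ref{T:3} are proved in sections~\ref{S:T2} and~\ref{S:T3}. Two known facts are recorded in the appendix.

\section{Results}\label{S:res}
\subsection{Notations}
Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $n$, without boundary, with volume measure $d\mu$. We write $r(x)$ for the distance from $x$ to a fixed point, and $\Ric$ and $\Sec$ for the Ricci and sectional curvatures.

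Let $\vbn$ be a Hermitian vector bundle over $M$ with a Hermitian covariant derivative $\nabla$. The inner product and norm of $L^2(\vbn)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\cdot\|_A$ is the $L^2$-norm over a set $A$. Local Sobolev spaces are denoted by $W^{s,2}_{\loc}$. We put
\[
P:=\nabla^{\dagger}\nabla,\qquad H_V:=P^2+V,
\]
where $V\in L^2_{\loc}(\End\vbn)$ is fiberwise self-adjoint. For the trivial line bundle with $\nabla=d$ we have $P=\Delta$. For a smooth real function $f$,
\begin{equation}\label{E:prod}
P(fu)=fPu-2\nabla_{(df)^{\sharp}}u+(\Delta f)u,
\end{equation}
where $(df)^{\sharp}$ is the gradient of $f$.

The adjoint $H_{\max}$ of $H_V|_{\vcomp}$ has the domain $\{u\in L^2\colon H_Vu\in L^2\}$. Essential self-adjointness is equivalent to the symmetry of $H_{\max}$, that is, to
\begin{equation}\label{E:sym}
\IM(H_Vu,u)=0\qquad\text{for all }u\in\Dom(H_{\max}).
\end{equation}
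The letters $c$ and $C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$.

\subsection{Statements of results}
We call a pair of functions $q,K\colon[0,\infty)\to[1,\infty)$ \emph{admissible} if both are non-decreasing and $K\geq q^{1/2}$. For such a pair, define
\[
I(q,K):=\int_0^{\infty}q(t)^{-5/8}K(t)^{-1/4}\,dt.
\]

\begin{theorem}\label{T:1}
Let $(q,K)$ be admissible with $I(q,K)=\infty$. Let $M$ be geodesically complete with $\Ric\geq -K(r)$. Let $V\in L^p_{\loc}(\End\vbn)$ be self-adjoint, where $p\geq 2$ and $p>n/4$. Assume that there is $\varepsilon\in[0,1)$ such that
\begin{equation}\label{E:minorant}
\varepsilon\|Pu\|^2+(Vu,u)\geq -(q(r)u,u)
\end{equation}
for all $u\in\vcomp$. Then $H_V|_{\vcomp}$ is essentially self-adjoint.
\end{theorem}

\begin{remark}
The inequality $K\geq q^{1/2}$ is a normalization. If it fails, we replace $K$ by $\max\{K,q^{1/2}\}$, and the condition $I=\infty$ becomes
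\[
\int_0^{\infty}\frac{dt}{q^{3/4}+q^{5/8}K^{1/4}}=\infty.
\]
The first term in the denominator is the classical speed. The second has no classical counterpart.
\end{remark}

\begin{theorem}\label{T:2}
Let $n\geq 2$, and let $(q,K)$ be admissible with $I(q,K)<\infty$. Then there are a complete rotationally symmetric metric on $M=\RR^n$ and a real-valued $V\in C^{\infty}(M)$ such that
\[
\Sec\geq -\frac{K(r)}{n-1},\qquad V\geq -q(r),
\]
and $(\Delta^2+V)|_{\mcomp}$ is not essentially self-adjoint.
\end{theorem}

The next corollary combines the two theorems. For (i), take $q=1$ and add a constant to $V$. For (ii), take $q$ and $K$ to be multiples of $(1+t)^a$ and $(1+t)^{\max\{b,a/2\}}$, and note that $5a+2b>8$ forces $b>a/2$ when $a\leq 4/3$.

\begin{cor}\label{C:1}
Fix $n\geq 2$, and consider complete $n$-dimensional manifolds $M$ and smooth real potentials $V$.
\begin{enumerate}
\item[(i)] Let $K\geq 1$ be non-decreasing. The bounds $\Ric\geq -K(r)$ and $V\geq 0$ imply the essential self-adjointness of $(\Delta^2+V)|_{\mcomp}$ if and only if $\int_0^{\infty}K^{-1/4}\,dt=\infty$.
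\item[(ii)] Let $0\leq a\leq 4/3$, $b\geq 0$, and $C\geq 1$. The bounds $V\geq -C(1+r)^a$ and $\Ric\geq -C(1+r)^b$ imply it if and only if $5a+2b\leq 8$.
\end{enumerate}
\end{cor}

\begin{remark}\label{R:no-cutoff}
Take a rotationally symmetric metric whose spheres have area $w(r)=\exp(r^{1+s})$ for large $r$, where $s>1$. Then $\Ric\geq -C(1+r)^{2s}$. Suppose that $\chi\in\mcomp$ equals $1$ for $r\leq R$, where $R$ is large, and that $|\Delta\chi|\leq C_1$. Its spherical mean $\bar\chi$ satisfies
\[
|w\bar\chi'|\leq C_1\int_R^r w\,dt\leq CC_1r^{-s}w.
\]
Integration gives $1\leq CC_1R^{1-s}$. Hence (C1) cannot hold uniformly as $R\to\infty$, although Theorem~\ref{T:1} applies with $q=1$ when $s\leq 2$.
\end{remark}

\begin{theorem}\label{T:3}
Let $n\geq 2$, and let $K\geq 1$ be non-decreasing with $\int_0^{\infty}K^{-1/4}\,dt<\infty$. Then there are a complete rotationally symmetric metric on $M=\RR^n$ with $\Sec\geq -K(r)/(n-1)$ and a function $0\leq V\in C^{\infty}(M)$ such that, for every integer $m\geq 2$, the operator $(\Delta^m+V)|_{\mcomp}$ is not essentially self-adjoint.
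\end{theorem}

For $m\geq 3$, we do not determine the optimal geometric condition.

\section{Lemmas used in the proof of Theorem~\ref{T:1}}\label{S:lemmas}
In this section and the next, the hypotheses of Theorem~\ref{T:1} are in force, and $C$ depends only on $n$ and $\varepsilon$.

\subsection{Local estimates}
\begin{lemma}\label{L:reg}
We have $\Dom(H_{\max})\subset W^{4,2}_{\loc}$. Moreover, \eqref{E:minorant} holds for all compactly supported sections in $W^{4,2}_{\loc}$.
\end{lemma}
\begin{proof}
Fix $t\in(n/p,4)$. By the Sobolev and H\"older inequalities, multiplication by $V$ is continuous from $W^{t,2}_{\loc}$ to $L^2_{\loc}$. The second assertion follows by approximation.

By duality and interpolation in coordinate charts, $V$ maps $W^{s,2}_{\loc}$ to $W^{s-t,2}_{\loc}$ for $0\leq s\leq t$. If $u\in\Dom(H_{\max})\cap W^{s,2}_{\loc}$ for such an $s$, then $P^2u\in W^{s-t,2}_{\loc}$, and ellipticity gives $u\in W^{s+4-t,2}_{\loc}$. Starting from $s=0$, we reach $W^{t,2}_{\loc}$ in finitely many steps, and $W^{4,2}_{\loc}$ in one more.
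\end{proof}

If $M$ is compact, this already gives~\eqref{E:sym}. We therefore assume that $M$ is non-compact. The next lemma is a variant of the gradient estimates in~\cite{CY}. It requires no bound on $\Delta\varphi$.

\begin{lemma}\label{L:grad}
Let $\varphi$ be real and smooth near the closed ball $B$ with center $x_0$ and radius $R$, and let $\Lambda>0$. Assume that on $B$ we have $\Ric\geq -R^{-2}$ and $|\varphi-\varphi(x_0)|\leq\Lambda R$, and that $\langle d\varphi,d\Delta\varphi\rangle\leq 0$ wherever $|d\varphi|>\Lambda$. Then $|d\varphi(x_0)|\leq C\Lambda$.
\end{lemma}
\begin{proof}
After rescaling, $R=\Lambda=1$ and $\varphi(x_0)=0$. Put $\eta:=1-d_g(x_0,\cdot)^2$ and
\[
F:=\eta^2|d\varphi|^2+N\varphi^2,
\]
where $N=N(n)\geq 1$ is chosen below. Let $x_1$ be a maximum point of $F$ on $B$. It suffices to bound $\eta|d\varphi|$ at $x_1$. We may therefore assume that $\eta|d\varphi|>1$ there, so that $x_1$ is an interior point and $|d\varphi(x_1)|>1$.

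By Calabi's barrier argument~\cite{Calabi}, we may treat $\eta$ as smooth at $x_1$. We have $|d\eta|\leq 2$, and Laplacian comparison gives $-\Delta(\eta^2)\geq -C$. Bochner's formula and the hypotheses give
\[
-\Delta|d\varphi|^2\geq 2|\Hess\varphi|^2-2|d\varphi|^2
\]
at $x_1$. Consequently, at that point,
\begin{align*}
0\geq-\Delta F&\geq 2\eta^2|\Hess\varphi|^2-16\eta|d\varphi||\Hess\varphi|\\
&\qquad-2N\sqrt n\,|\Hess\varphi|+(2N-C)|d\varphi|^2\\
&\geq(2N-C-64)|d\varphi|^2-nN^2\eta^{-2}.
\end{align*}
Taking $N=C+64$, we obtain $\eta^2|d\varphi|^2\leq nN$ at $x_1$.
\end{proof}

\subsection{A distance-like function}
By Lemma~\ref{L:GW}, there is $\rho\in C^{\infty}(M)$ with $r\leq\rho\leq r+1$ and $|d\rho|\leq 2$. Fix $\vartheta\in C_c^{\infty}(1,40)$ with $0\leq\vartheta\leq 1/32$ and $\int\vartheta=1$, and set
\[
k(t):=\int K(t+s)^{-1/4}\vartheta(s)\,ds,\qquad S(t):=\int_0^tk(s)\,ds.
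\]
The function $k$ is smooth and non-increasing. Since $K^{-1/4}$ has total variation at most $1$,
\begin{equation}\label{E:k}
|k'|\leq\tfrac1{32},\qquad K(t+40)^{-1/4}\leq k(t)\leq K(t+1)^{-1/4}\leq q(t)^{-1/8}.
\end{equation}
When $k$ and $S$ appear as functions on $M$, they stand for $k\circ\rho$ and $S\circ\rho$.

\begin{lemma}\label{L:phi}
Let $0<\sigma\leq 1$, and let $\Omega\subset M$ be open and relatively compact. There is a real function $\varphi\in C^{\infty}(\Omega)$ such that
\begin{equation}\label{E:phi-1}
|\varphi-S|\leq 8\sigma k^2,\qquad |d\varphi|\leq C(\sigma+k),
\end{equation}
and, for every $u\in W^{1,2}_{\loc}(\vbn)$ with compact support in $\Omega$,
\begin{equation}\label{E:phi-2}
\|(\Delta\varphi)u\|\leq C\big(\sigma^{-1}\|u\|+\|(\sigma+k)\nabla u\|\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Omega'$ be a relatively compact smooth domain containing the closed $1$-neighborhood of $\Omega$. On $\Omega'$, consider the equation
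\begin{equation}\label{E:tan}
\Delta\varphi+\sigma^{-1}\tan f=0,\qquad f:=\frac{\varphi-S}{5\sigma k^2}.
\end{equation}
The Laplacians of the functions $\varphi_{\pm}:=S\pm5\sigma k^2f_0$ are bounded on $\Omega'$, uniformly in the number $f_0\in(0,\pi/2)$. If $f_0$ is close to $\pi/2$, then $\varphi_-$ is a subsolution and $\varphi_+$ is a supersolution. Lemma~\ref{L:subsuper} gives a smooth solution with $|f|\leq f_0$. This proves the first bound in~\eqref{E:phi-1}.

Write $d\varphi=5\sigma k^2\,df+\omega$, where $\omega:=dS+5\sigma f\,d(k^2)$. By~\eqref{E:k},
\[
|\omega|\leq 2k+\tfrac{10\pi}{32}k\leq 3k.
\]
Differentiating~\eqref{E:tan} and using $\sigma^{-2}(1+\tan^2f)=\sigma^{-2}+(\Delta\varphi)^2$, we find
\begin{equation}\label{E:key}
\langle d\varphi,d\Delta\varphi\rangle=\frac{\sigma^{-2}+(\Delta\varphi)^2}{5k^2}\,\langle d\varphi,\omega-d\varphi\rangle.
\end{equation}
In particular, the left-hand side is non-positive wherever $|d\varphi|\geq 3k$.

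Let $x_0\in\Omega$, $k_0:=k(\rho(x_0))$, and $R:=k_0^2\leq 1$. On the closed ball of radius $R$ about $x_0$, \eqref{E:k} gives $k\leq 2k_0$ and
\[
\Ric\geq -K(\rho(x_0)+1)\geq -R^{-2}.
\]
On the same ball, $|\varphi-\varphi(x_0)|\leq(4k_0+64\sigma)R$. Lemma~\ref{L:grad} with $\Lambda=64(\sigma+k_0)$ yields the second bound in~\eqref{E:phi-1}.

Finally, $\langle d\varphi,\omega-d\varphi\rangle\leq|\omega|^2/4\leq 9k^2/4$ everywhere. Integrating by parts and using~\eqref{E:key}, we get
\begin{align*}
\|(\Delta\varphi)u\|^2&=\int\big\langle d\varphi,d\big(|u|^2\Delta\varphi\big)\big\rangle\,d\mu\\
&\leq\tfrac9{20}\big(\sigma^{-2}\|u\|^2+\|(\Delta\varphi)u\|^2\big)+2\|(\Delta\varphi)u\|\,\big\||d\varphi|\nabla u\big\|.
\end{align*}
After absorbing the terms containing $\Delta\varphi$, we obtain~\eqref{E:phi-2} from~\eqref{E:phi-1}.
\end{proof}

\subsection{Cut-off functions}
\begin{lemma}\label{L:cut}
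Let $0<\sigma\leq 1$ and $0\leq a<b$ satisfy
\begin{equation}\label{E:shell}
k(a)\leq 2\sigma,\qquad S(b)-S(a)\geq 100\sigma^3,
\end{equation}
and put $A:=\{a<\rho<b\}$. There are $\chi,\eta\in\mcomp$ with values in $[0,1]$ such that:
\begin{enumerate}
\item[(i)] $\chi=1$ on $\{\rho\leq a\}$, $\supp\eta\subset A$, and $\eta=1$ near $\supp d\chi$;
\item[(ii)] for $\xi\in\{\chi,\eta\}$ and every $u\in W^{1,2}_{\loc}(\vbn)$ with compact support in $A$,
\[
|d\xi|\leq C\sigma^{-2},\qquad \|(\Delta\xi)u\|\leq C\big(\sigma^{-4}\|u\|+\sigma^{-2}\|\nabla u\|\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By completeness, $\Omega:=\{\rho<b+1\}$ is relatively compact. Take $\varphi$ from Lemma~\ref{L:phi} and put $\psi:=\sigma^{-3}(\varphi-S(a))$. On $\{a\leq\rho\leq b\}$ we have $k\leq 2\sigma$, hence $|\varphi-S|\leq 32\sigma^3$ and $|d\psi|\leq C\sigma^{-2}$. Thus $\psi\leq 32$ where $\rho=a$, and $\psi\geq 68$ where $\rho=b$.

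Fix smooth functions $F_1,F_2\colon\RR\to[0,1]$ with $F_1=1$ on $(-\infty,45]$, $F_1=0$ on $[55,\infty)$, $F_2=1$ on $[44,56]$, and $\supp F_2\subset(40,60)$. On $A$, set $\chi:=F_1(\psi)$ and $\eta:=F_2(\psi)$. Extend $\eta$ by zero, and extend $\chi$ by $1$ on $\{\rho\leq a\}$ and by $0$ on $\{\rho\geq b\}$. Then (i) holds. Property (ii) follows from~\eqref{E:phi-2} and the formula $\Delta(F_i(\psi))=F_i'(\psi)\Delta\psi-F_i''(\psi)|d\psi|^2$.
\end{proof}

\section{Proof of Theorem~\ref{T:1}}\label{S:T1}
The following lemma plays the role of the weighted gradient estimate in~\cite{Mil21}.

\begin{lemma}\label{L:flux}
In the setting of Lemma~\ref{L:cut}, assume also that $q(b)\leq\sigma^{-8}$. Then, for all $u\in\Dom(H_{\max})$,
\[
|\IM(H_Vu,\chi u)|\leq C\sigma^{-8}\big(\|u\|_A^2+\|H_Vu\|_A^2\big).
\]
\end{lemma}
\begin{proof}
Lemma~\ref{L:reg} justifies the integrations by parts below. Put
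\[
z:=\eta^2u,\qquad X:=\|Pz\|,\qquad Y:=\sigma^{-4}\|u\|_A.
\]
From the identity $\|\nabla(\eta u)\|^2=\RE(u,Pz)+\||d\eta|u\|^2$ we obtain
\begin{equation}\label{E:first}
\sigma^{-4}\|\nabla(\eta u)\|^2\leq XY+CY^2.
\end{equation}
By~\eqref{E:prod}, the section $T:=Pz-\eta^2Pu$ equals
\[
T=-4\nabla_{(d\eta)^{\sharp}}(\eta u)+2(\Delta\eta)\eta u+2|d\eta|^2u.
\]
Lemma~\ref{L:cut}(ii), applied to $\eta u$, and~\eqref{E:first} give $\|T\|^2\leq C(XY+Y^2)$.

Another use of~\eqref{E:prod} shows that $P(\eta^4u)=\eta^2(Pz+T-8|d\eta|^2u)$. Therefore,
\begin{align*}
\RE(P^2u,\eta^4u)&=\RE\big(Pz-T,\,Pz+T-8|d\eta|^2u\big)\\
&\geq X^2-\|T\|^2-CY(X+\|T\|)\geq X^2-C(XY+Y^2).
\end{align*}
Since $q(r)\leq\sigma^{-8}$ on $A$, the hypothesis~\eqref{E:minorant} gives $(Vz,z)\geq-\varepsilon X^2-Y^2$. Adding the last two inequalities, we get
\[
(1-\varepsilon)X^2\leq C(XY+Y^2)+\|H_Vu\|_A\|u\|_A,
\]
and hence
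\begin{equation}\label{E:energy}
X^2+Y^2\leq C\sigma^{-8}\big(\|u\|_A^2+\|H_Vu\|_A^2\big).
\end{equation}

The numbers $(Vu,\chi u)$ and $(Pu,\chi Pu)$ are real, and $u=\eta u=z$ near $\supp d\chi$. Thus,
\[
\IM(H_Vu,\chi u)=\IM\big(Pz,\,-2\nabla_{(d\chi)^{\sharp}}(\eta u)+(\Delta\chi)\eta u\big).
\]
By Lemma~\ref{L:cut}(ii) and~\eqref{E:first}, the modulus of the right-hand side is at most $CX(X+Y)$. It remains to apply~\eqref{E:energy}.
\end{proof}

\noindent\textbf{Continuation of the proof of Theorem~\ref{T:1}.}
By~\eqref{E:k}, the monotonicity of $q$, and $I(q,K)=\infty$, we have $\int_0^{\infty}q^{-5/8}k\,dt=\infty$. Since $q\geq 1$, we can define numbers $0=a_0<a_1<\cdots$, tending to infinity, by
\[
\int_{a_j}^{a_{j+1}}q^{3/8}k\,dt=100.
\]
The integral of $q^{-5/8}k$ over $[a_j,a_{j+1}]$ is at most $100/q(a_j)$. With $Q_j:=q(a_{j+1})$, it follows that $\sum_jQ_j^{-1}=\infty$.

Call $j$ \emph{good} if $Q_j\leq 2q(a_j)$. Along the remaining indices, $Q_j$ at least doubles from each one to the next. Therefore,
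\begin{equation}\label{E:good}
\sum_{j\text{ good}}Q_j^{-1}=\infty.
\end{equation}
For good $j$, take $a=a_j$, $b=a_{j+1}$, and $\sigma=Q_j^{-1/8}$. Then $k(a)\leq q(a)^{-1/8}\leq 2\sigma$ and $S(b)-S(a)\geq 100Q_j^{-3/8}$, so~\eqref{E:shell} holds. Let $A_j$ and $\chi_j$ be the corresponding shell and cut-off function.

Let $u\in\Dom(H_{\max})$ and $E_j:=\|u\|_{A_j}^2+\|H_Vu\|_{A_j}^2$. The shells are disjoint, so $\sum E_j<\infty$. In view of~\eqref{E:good}, $Q_jE_j\to0$ along some sequence of good indices. Along that sequence, dominated convergence and Lemma~\ref{L:flux} give
\[
\IM(H_Vu,u)=\lim\IM(H_Vu,\chi_ju)=0.
\]
This is~\eqref{E:sym}. \hfill$\square$

\section{Proof of Theorem~\ref{T:2}}\label{S:T2}
We use metrics $g=dr^2+f(r)^2g_{S^{n-1}}$ on $\RR^n$, with $r\in[0,\infty)$; these are complete. On $[0,2]$, we fix a smooth concave $f$ with $f=r$ near $0$ and $f=1$ near $2$. This part has non-negative curvature. For $r\geq 2$, we prescribe the weight $w:=f^{n-1}$. The sectional curvatures lie between $-f''/f$ and $(1-f'^2)/f^2$, so
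\begin{equation}\label{E:sec}
\Sec\geq-|(\log w)''|-|(\log w)'|^2.
\end{equation}

On radial functions, $\Delta u=-w^{-1}(wu')'$. With $J:=wu'$, $v:=-\Delta u$, and $Z:=wv'$, the equation $\Delta^2u=\lambda u$ becomes
\begin{equation}\label{E:sys}
u'=J/w,\qquad J'=wv,\qquad v'=Z/w,\qquad Z'=\lambda wu.
\end{equation}
For any smooth radial $u$, the \emph{flux} $\Phi:=\IM(Z\bar u-v\bar J)$ satisfies
\begin{equation}\label{E:green}
\Phi'=w\IM(\bar u\,\Delta^2u).
\end{equation}

We now describe one bulb. For large $\ell$, put $L:=\ell+3\log\ell+3$. Let $\log w_{\ell}$ be the convolution of
\[
\min\big\{3\log\ell,\ \max\{0,L-2-|x|\}\big\}
\]
with a fixed even mollifier supported in $[-1,1]$. Then $w_{\ell}$ is even, and the first two derivatives of $\log w_{\ell}$ are bounded uniformly in $\ell$. Moreover, $w_{\ell}=\ell^3$ on $[0,\ell]$, $w_{\ell}\asymp e^{L-x}$ on $[\ell,L]$, and $w_{\ell}=1$ on $[L-1,L]$.

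Put $y(x):=\int_0^xw_{\ell}^{-1}$ and $\nu:=y(L)$. We have $y=x\ell^{-3}$ on $[0,\ell]$ and $y\leq\ell^{-2}+C/w_{\ell}$ on $[\ell,L]$. It follows that $1\leq\nu\leq C$ and
\begin{equation}\label{E:moments}
\int_0^Lw_{\ell}=\ell^4+O(\ell^3),\qquad\int_0^Lyw_{\ell}=O(\ell^2),\qquad\int_0^Ly^2w_{\ell}\asymp1.
\end{equation}

\begin{lemma}\label{L:cell}
There are absolute constants $\ell_0>1$ and $s_0\in(0,1)$ with the following property. For all $\ell\geq\ell_0$ and $s\in[s_0,1]$, there are a compact interval of length $\asymp\ell$, smooth functions $w>0$ and $0\leq\lambda\leq4\ell^{-8}$ on it, a number $\zeta\asymp\ell^{-2}$, and a complex solution of~\eqref{E:sys}, such that:
\begin{enumerate}
\item[(i)] $w=s$ near the left endpoint, $w=1$ near the right endpoint, and $\lambda=0$ near both;
\item[(ii)] $|(\log w)'|+|(\log w)''|\leq C$ and $\int|u|^2w\leq C\ell^4$;
\item[(iii)] at both endpoints, $u=0$, $|J|=1$, and $v=i\zeta J$.
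\end{enumerate}
\end{lemma}
\begin{proof}
Assume first that $s=1$. On $[-L,L]$, take $w=w_{\ell}$ and $\lambda(x)=4\ell^{-8}\theta(x/\ell)$, where $\theta\in C_c^{\infty}(-1,1)$ is even, $0\leq\theta\leq1$, and $\int_0^1\theta=1/2$. The even real solutions form a two-dimensional space, and so do the odd ones. Each space therefore contains a non-zero solution with $u(L)=0$. For such a solution, integration by parts in $u(L)-u(0)=\int_0^LJy'$ gives
\begin{equation}\label{E:node}
0=u(0)+\nu J(L)-\int_0^Lywv.
\end{equation}
On $[0,\ell]$, in the variable $\tau=x/\ell$, the equation reads $d^4u/d\tau^4=4\ell^{-4}\theta u$. Thus, if the cubic Taylor polynomial of $u$ at $\tau=0$ has bounded coefficients, then $u$ differs from it by $O(\ell^{-4})$ on $[0,\ell]$. Below, $o(1)$ refers to $\ell\to\infty$.

\emph{The even solution.} Write $u(0)=a$ and $v(0)=\ell^{-4}b$, with $|a|+|b|=1$. Then $u=a+O(\ell^{-2})$ on $[0,\ell]$. Hence $Z=O(\ell^{-4})$ on $[0,L]$, and $Z=\ell^{-4}(2a+o(1))$ on $[\ell,L]$. Consequently,
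\[
v=\ell^{-4}(b+O(y)),\qquad v(L)=\ell^{-4}(b+2\nu a+o(1)).
\]
By~\eqref{E:moments}, $J=O(1)$ and $J(L)=b+o(1)$. Now~\eqref{E:node} gives $a=-\nu b+o(1)$, and so $|b|\geq c$. Dividing by $J(L)$, we obtain an even solution $u_e$ with
\[
|u_e|\leq C,\qquad J(L)=1,\qquad z_e:=v(L)=\ell^{-4}(1-2\nu^2+o(1)).
\]
In particular, $-z_e\asymp\ell^{-4}$.

\emph{The odd solution.} Write $J(0)=\ell^2a$ and $Z(0)=b$, with $|a|+|b|=1$. The Taylor polynomial is $a\tau+b\tau^3/6$, so $u=O(1)$ on $[0,\ell]$. Hence $Z=b+O(\ell^{-4})$ and $v=(b+O(\ell^{-4}))y$ on $[0,L]$. By~\eqref{E:node},
\[
\nu J(L)=(b+O(\ell^{-4}))\int_0^Ly^2w.
\]
From $J(x)=J(L)-\int_x^Lwv$ and~\eqref{E:moments}, we get $|J|\leq C\ell^2(|b|+\ell^{-4})$. At $x=0$, this shows that $|b|\geq c$. Dividing by $J(L)$, we obtain an odd solution $u_o$ with
\[
|u_o|\leq C\ell^2,\qquad J(L)=1,\qquad z_o:=v(L)\asymp1.
\]

\emph{The complex solution.} Put $t:=(-z_e/z_o)^{1/2}\asymp\ell^{-2}$ and $\zeta:=tz_o$. For the solution $u_e+itu_o$, the values at $\pm L$ are
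\[
J=\pm1+it,\qquad v=z_e\pm itz_o=i\zeta J.
\]
Thus $u:=(1+t^2)^{-1/2}(u_e+itu_o)$ satisfies (iii). Since $|u|\leq C$, property (ii) follows from~\eqref{E:moments}. Note also that $v$ and $Z$ are bounded uniformly in $\ell$.

\emph{The case $s<1$.} We alter only the segment $[-L,-L+1]$, where $w=1$ and $\lambda=0$. Fix a real $\psi\in C^{\infty}[0,1]$ that equals $1$ near $0$, vanishes near $1$, and satisfies $\int_0^1\xi^j\psi(\xi)\,d\xi=0$ for $j=0,1,2$. Replace the segment by one parametrized by $\xi\in[0,1]$, with
\[
w^2=1-(1-s^2)\psi(\xi),\qquad dx=w\,d\xi,\qquad\lambda=0.
\]
If $s_0$ is close to $1$, then $1/2\leq w^2\leq2$. On the new segment, \eqref{E:sys} reads
\[
\frac{du}{d\xi}=J,\qquad\frac{dJ}{d\xi}=w^2v,\qquad\frac{dv}{d\xi}=Z,\qquad\frac{dZ}{d\xi}=0.
\]
Keep the initial data at $\xi=0$ unchanged. Then $v$ is an affine function of $\xi$ that does not depend on $s$. The values of $J$ and $u$ at $\xi=1$ involve $w$ only through $\int w^2v\,d\xi$ and $\int(1-\xi)w^2v\,d\xi$. By the moment conditions, these integrals do not depend on $s$. The solution is therefore unchanged to the right of the segment and uniformly bounded on it, and (i)--(iii) hold.
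\end{proof}

\noindent\textbf{Continuation of the proof of Theorem~\ref{T:2}.}
We join rescaled copies of these intervals. Let $\kappa>0$ be a small constant, $r_0:=2$, and $b_{-1}:=1$. Given $r_j$ and $b_{j-1}$, put
\[
b_j:=\min\{b_{j-1}/s_0,\ q(r_j)^{1/4}\},\qquad K_j:=K(r_j),\qquad\ell_j:=\ell_0K_j^{1/4}b_j^{-1/2}.
\]
The sequence $b_j$ is non-decreasing, and admissibility gives $\ell_j\geq\ell_0$. Apply Lemma~\ref{L:cell} with $\ell=\ell_j$ and $s=b_{j-1}/b_j$. Translate the interval so that it starts at $0$, and call the resulting objects $W_j$, $\lambda_j$, $\zeta_j$, and $U_j$. Put
\[
G_j:=\kappa b_j/\zeta_j\asymp\kappa K_j^{1/2}.
\]
Define $r_{j+1}$ so that $x=G_j(r-r_j)$ maps $[r_j,r_{j+1}]$ onto this interval. On $[r_j,r_{j+1}]$, set
\[
w(r):=b_jW_j(x),\qquad V_0(r):=-G_j^4\lambda_j(x),\qquad u(r):=\alpha_jU_j(x),
\]
with constants $\alpha_j$ chosen below.

Near $r_j$, we have $w=b_{j-1}$ and $V_0=0$ on both sides. So $w$ and $V_0$ are smooth, with $V_0:=0$ for $r\leq2$. By~\eqref{E:sec}, on $[r_j,r_{j+1}]$,
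\[
\Sec\geq-C\kappa^2K_j,\qquad V_0\geq-4G_j^4\ell_j^{-8}\geq-C\kappa^4b_j^4.
\]
Fix $\kappa$ so small that $\Sec\geq-K(r)/(n-1)$ and $V_0\geq-q(r)$. From now on, constants may depend on $\kappa$. We have
\begin{equation}\label{E:length}
r_{j+1}-r_j\asymp\ell_j/G_j\asymp K_j^{-1/4}b_j^{-1/2}\leq1.
\end{equation}
As $q$ and $K$ are locally bounded, this implies $r_j\to\infty$.

On $[r_j,r_{j+1}]$, the function $u$ solves $(\Delta^2+V_0)u=0$. The rescaling multiplies $J$ by $\alpha_jb_jG_j$ and $v$ by $\alpha_jG_j^2$. Hence $v=i\kappa J$ at both endpoints, for every $j$. Choose $|\alpha_j|=(b_jG_j)^{-1}$, and choose the arguments of the $\alpha_j$ successively so that $J$ is continuous. Then $u$, $J$, and $v$ are continuous, with $u(r_j)=0$ and $|J(r_j)|=1$. By~\eqref{E:green},
\begin{equation}\label{E:const-flux}
\Phi=-\kappa\qquad\text{on every }(r_j,r_{j+1}).
\end{equation}

Next we check that $u$ is square integrable. By Lemma~\ref{L:cell}(ii),
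\[
\int_{r_j}^{r_{j+1}}|u|^2w\,dr\leq\frac{C\ell_j^4}{b_jG_j^3}\leq Cb_j^{-3}K_j^{-1/2}.
\]
The sum over the indices with $b_j=b_{j-1}/s_0$ is dominated by a geometric series. For the other indices, $b_j=q(r_j)^{1/4}$, and~\eqref{E:length} gives
\[
b_j^{-3}K_j^{-1/2}\asymp(r_{j+1}-r_j)\,q(r_j)^{-5/8}K(r_j)^{-1/4}.
\]
These terms are summable, because $q^{-5/8}K^{-1/4}$ is non-increasing and integrable and the lengths $r_{j+1}-r_j$ are bounded.

It remains to absorb the jumps of $u'''$ into the potential. Fix $j\geq1$ and a small interval about $r_j$ on which $w$ is constant and $V_0=0$. These intervals can be chosen with disjoint closures. On such an interval, $u$ is $C^2$ and piecewise cubic, with $u''''=c_j\delta_{r_j}$ for some $c_j\in\mathbb{C}$. Let $\beta$ be a smooth function supported in the interval and equal to $1$ near $r_j$. Let $\phi_h\geq0$ be a standard even mollifier supported in $[-h,h]$. For $\gamma>0$, put
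\[
V_j:=\gamma\phi_h(\cdot-r_j),\qquad\tilde u:=u+\beta\,(u*\phi_h-u-c_j/\gamma).
\]
Then $\tilde u$ is smooth near $r_j$. For small $h$, on a fixed neighborhood of $r_j$ where $\beta=1$,
\[
\tilde u''''+V_j\tilde u=V_j\,(u*\phi_h).
\]
Since $u(r_j)=0$, the right-hand side has $L^2$-norm $O(\gamma h^{1/2})$. On the rest of the interval, $\tilde u''''+V_j\tilde u$ converges uniformly to $-c_j\beta''''/\gamma$ as $h\to0$. Taking first $\gamma$ large and then $h$ small, we make the $L^2(w\,dr)$-norms of $\tilde u-u$ and $\tilde u''''+V_j\tilde u$ over this interval smaller than $2^{-j}$.

Do this for all $j\geq1$, and put $V:=V_0+\sum_jV_j$. This function is smooth, and $V\geq-q(r)$. Multiply the resulting $\tilde u$ by a smooth radial function that vanishes near $\{r\leq r_0\}$ and equals $1$ for $r\geq r_1$. The product, still denoted by $\tilde u$, belongs to $\Dom(H_{\max})$. It coincides with $u$ near a sequence of radii tending to infinity. By~\eqref{E:green} and~\eqref{E:const-flux},
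\[
\IM\big((\Delta^2+V)\tilde u,\tilde u\big)=-\kappa|S^{n-1}|\neq0.
\]
Thus~\eqref{E:sym} fails. \hfill$\square$

\section{Proof of Theorem~\ref{T:3}}\label{S:T3}
We keep $w_{\ell}$, $L$, $y$, and $\nu$ from section~\ref{S:T2}. Let $E_{\ell}$ be the lowest Dirichlet eigenvalue of $e\mapsto-w_{\ell}^{-1}(w_{\ell}e')'$ on $[-L,L]$. Then $E_{\ell}\asymp\ell^{-4}$. Indeed, the test function $\nu-|y|$ gives the upper bound. The lower bound follows from $\sup|e|^2\leq2\nu\int w_{\ell}|e'|^2$ and~\eqref{E:moments}.

Let $e_{\ell}$ be the corresponding even positive eigenfunction, normalized by $w_{\ell}e_{\ell}'=\mp1$ at $\pm L$. Since $w_{\ell}e_{\ell}'$ is monotone, we have $|w_{\ell}e_{\ell}'|\leq1$, and hence $0\leq e_{\ell}\leq\nu$.

Starting from $r_0=2$, define
\[
\ell_j:=\ell_0K(r_j)^{1/4},\qquad G_j:=\kappa E_{\ell_j}^{-1/2},\qquad r_{j+1}:=r_j+2L/G_j,
\]
where $L$, and below $y$ and $\nu$, correspond to $\ell_j$. On $[r_j,r_{j+1}]$, put $x:=G_j(r-r_j)-L$ and
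\[
w(r):=w_{\ell_j}(x),\qquad u(r):=\frac{(-1)^j}{G_j}\,e_{\ell_j}(x),\qquad z(r):=(-1)^{j+1}\frac{y(x)}{\nu}.
\]
Since $G_j\asymp\kappa K(r_j)^{1/2}$, the curvature bound follows from~\eqref{E:sec} once $\kappa$ is small. Also, $r_{j+1}-r_j\asymp K(r_j)^{-1/4}$. As in section~\ref{S:T2}, this gives $r_j\to\infty$ and $\sum_jK(r_j)^{-1/2}<\infty$.

At $r_j$, from either side, we have $u=0$ and $wu'=z=(-1)^j$. Thus $u$ is a smooth solution of $\Delta u=\kappa^2u$ for $r>r_0$. The function $z$ is continuous, and harmonic between consecutive points $r_j$. By~\eqref{E:moments},
\[
\int_{r_j}^{r_{j+1}}(u^2+z^2)w\,dr\leq C\big(\ell_j^4G_j^{-3}+G_j^{-1}\big)\leq CK(r_j)^{-1/2}.
\]
So both functions are square integrable.

Near $r_j$, $j\geq1$, we have $w=1$, and $z$ is piecewise affine with $\Delta z=c_j\delta_{r_j}$ for some $c_j\in\RR$. Replace $z$ there by $z*\phi_{h_j}$. As the mollifier is even, this changes $z$ only on $[r_j-h_j,r_j+h_j]$. Define
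\[
V:=\sum_{j\geq1}\gamma_j\phi_{h_j}(r-r_j),\qquad\gamma_j:=2^j(1+c_j^2).
\]
We take $h_j$ so small that the following conditions hold:
\begin{enumerate}
\item[(a)] the norms of $z$ and $Vu$ in $L^2(r_j-h_j,r_j+h_j)$ are at most $2^{-j}$;
\item[(b)] $|w(u'z-uz')-1|\leq2^{-j}$ at $r_j+h_j$.
\end{enumerate}
This is possible because $u=0$ and $wu'z=1$ at $r_j$ before mollification. Finally, cut $u$ and $z$ off near $\{r\leq r_0\}$ as in section~\ref{S:T2}.

We now have smooth functions $u,z\in L^2(M)$, with $Vu\in L^2(M)$ and $\Delta^mu\in L^2(M)$ for every $m$. Moreover,
\[
\Delta z=g_0+V^{1/2}g_1,\qquad g_1:=\sum_{j\geq1}c_j\gamma_j^{-1/2}\phi_{h_j}(r-r_j)^{1/2},
\]
where $g_0\in\mcomp$ and $g_1\in L^2(M)$. For $\psi$ such that $\psi$, $\Delta\psi$, and $V^{1/2}\psi$ are in $L^2(M)$, put
\[
\Gamma(\psi):=(\Delta\psi,z)-(\psi,g_0)-(V^{1/2}\psi,g_1).
\]
This functional vanishes on $\mcomp$. On the other hand, Green's formula on the balls of radius $r_j+h_j$, together with (b), gives $\Gamma(u)=-|S^{n-1}|$.

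Suppose that $(\Delta^m+V)|_{\mcomp}$ is essentially self-adjoint for some $m\geq2$. Since $u$ lies in the maximal domain, there is a sequence $\psi_i\in\mcomp$ converging to $u$ in the graph norm. By the spectral theorem, for all $\psi\in\mcomp$,
\[
\|\Delta\psi\|^2+\|V^{1/2}\psi\|^2\leq\big((\Delta^m+V)\psi,\psi\big)+\|\psi\|^2.
\]
Applying this to differences of the $\psi_i$, we see that $\Delta\psi_i\to\Delta u$ and $V^{1/2}\psi_i\to V^{1/2}u$ in $L^2(M)$. Hence $\Gamma(u)=\lim\Gamma(\psi_i)=0$, a contradiction. \hfill$\square$

\appendix
\section{Auxiliary lemmas}
The first lemma is the approximation theorem for Lipschitz functions from~\cite{GW}. In section~\ref{S:lemmas}, it is applied to $r+1/2$ with $\delta=1/2$.

\begin{lemma}\label{L:GW}
Let $f$ be a $1$-Lipschitz real function on a Riemannian manifold, and let $\delta>0$. Then there is a smooth function $\tilde f$ with $|\tilde f-f|\leq\delta$ and $|d\tilde f|\leq1+\delta$.
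\end{lemma}

The second is the method of sub- and supersolutions; see~\cite{Sat} and, for manifolds, \cite[Chapter V]{SY}.

\begin{lemma}\label{L:subsuper}
Let $\Omega$ be a relatively compact domain with smooth boundary in a Riemannian manifold. Let $\varphi_-\leq\varphi_+$ be smooth on $\overline\Omega$, and let $F$ be smooth near the set $\{(x,t)\colon x\in\overline\Omega,\ \varphi_-(x)\leq t\leq\varphi_+(x)\}$. Assume that
\[
\Delta\varphi_-+F(\cdot,\varphi_-)\leq0\leq\Delta\varphi_++F(\cdot,\varphi_+).
\]
Then the equation $\Delta\varphi+F(\cdot,\varphi)=0$ has a solution $\varphi\in C^{\infty}(\Omega)$ with $\varphi_-\leq\varphi\leq\varphi_+$.
\end{lemma}

\end{document}
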